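\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Refl}{\mathrm{Refl}}
\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{center}\LARGE\bf
A short proof of the separation of variables\\
for the $A_1$ Macdonald polynomials
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Kuznetsov and Sklyanin that an
integral operator $M_\xi$ of Askey--Wilson type factorizes the $A_1$ Macdonald
polynomials. When one separation variable is frozen, the operator is visibly
symmetric with respect to the $q$-ultraspherical weight. One triangular system
for its moments shows that it does not raise degrees, and also gives its
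eigenvalues. The theorem follows, together with its normalization coefficient.
The argument is a $q$-analog of the proof of Gegenbauer's product formula due
to Carlen, Geronimo and Loss.
\end{abstract}

\section{Introduction}

To separate the variables in a quantum integrable system is to find one linear
operator which turns every joint eigenfunction of the Hamiltonians into a
product of functions of a single variable. For the two-particle trigonometric
Ruijsenaars system the eigenfunctions are the $A_1$ Macdonald polynomials
$P_\la$. The main result of Kuznetsov and Sklyanin in \cite{KS} (Theorem~1
there and below) is that an explicit integral operator $M_\xi$, independent
of $\la$, acts as
\begin{equation}
 M_\xi:\ P_\la(x_1,x_2)\ \longmapsto\ c_{\la,\xi}\,f_\la(y_1)\,f_\la(y_2).
 \label{intro}
\end{equation}

Relations of this shape are known as product formulas. Gegenbauer found the
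one for the ultraspherical polynomials in the 1870s. In 1986 Rahman and Verma
\cite{RV} obtained its $q$-analog, which is equivalent to \eqref{intro}, by
basic hypergeometric methods; see also \cite[Section 8.4]{GR}.

The proof in \cite{KS} has four steps. One computes $M_\xi$ on special bases,
verifies an operator identity (the quantum characteristic equation), invokes a
uniqueness theorem from \cite{KS2} for the separated equation, and finds
$c_{\la,\xi}$ from asymptotics. The second step ends in a rational identity
which is left to direct computation. Later Halln\"as and Ruijsenaars \cite{HR}
proved a hyperbolic counterpart, again through difference equations,
uniqueness and asymptotics. Apresyan and Sarkissian \cite{AS} have derived
that counterpart from the Moore--Seiberg identity.

For $q=1$ there is a much shorter way, found by Carlen, Geronimo and Loss
\cite[Section 1.3]{CGL}. A symmetric operator which does not raise degrees is
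diagonal in the orthogonal polynomials, and its eigenvalues can be read off at
a point where it reduces to an evaluation. We borrow this scheme from them.
They get the degree bound and the evaluation by writing the operator as an
average of $f(xy+s\sqrt{1-x^2}\sqrt{1-y^2})$ over $s$. For $q<1$ the operator
is not given in such a form, and the evaluation point lies outside the support
of the weight.

The contribution of the present paper is the observation that both properties
can be read from the single relation \eqref{system} below. This removes the
last three steps of \cite{KS}. Besides the $q$-binomial theorem we use two
classical facts: the Askey--Wilson integral and the orthogonality (without the
norms) of the $q$-ultraspherical polynomials. No result proved in
\cite{KS,KS2} is assumed.

The paper is arranged in the following way. Section 2 fixes the notation for
the polynomials. In Section 3 we introduce a one-variable operator $T_v$ and
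establish three properties of it. In Section 4 we state the theorem and deduce
it from these properties. Section 5 contains some comments. The Appendix
recalls short proofs of the two classical facts.

\section{Continuous $q$-ultraspherical polynomials}

Throughout, $q,t\in(0,1)$ and $t=q^g$. We omit the base $q$ and write
\[
 (a)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad
 (a_1,\dots,a_r)_n=(a_1)_n\cdots(a_r)_n,\qquad 0\le n\le\infty .
\]
Signs $\pm$ inside such a symbol mean the product over all choices of signs,
as in $(az^{\pm1})_n=(az,a/z)_n$. A Laurent polynomial has \emph{degree at
most $n$} in a variable if all exponents of that variable lie in $[-n,n]$. Let
$\Refl_n$ be the space of Laurent polynomials $f(z)=f(1/z)$ of degree at most
$n$, with $\Refl_{-1}=0$. It has the basis $1,X,\dots,X^n$, where
$X(z)=z+z^{-1}$.

The continuous $q$-ultraspherical polynomials \cite{AI,GR}, usually denoted
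$C_n(X/2;t|q)$, are
\begin{equation}
 C_n(z)=\sum_{k=0}^n\frac{(t)_k(t)_{n-k}}{(q)_k(q)_{n-k}}\,z^{n-2k}.
\end{equation}
By the $q$-binomial theorem they have the generating function
\begin{equation}
 G(s,z)=\sum_{n\ge0}C_n(z)\,s^n=\frac{(tsz^{\pm1})_\infty}{(sz^{\pm1})_\infty}.
 \label{gen}
\end{equation}
Since $G(s,t^{-1/2})=(t^{3/2}s)_\infty/(t^{-1/2}s)_\infty$, the same theorem
gives
\begin{equation}
 C_n(t^{-1/2})=t^{-n/2}\,\frac{(t^2)_n}{(q)_n}.
 \label{value}
\end{equation}

The orthogonality relation (\cite{AI}, or the Appendix) states that
$\langle C_m,C_n\rangle=0$ for $m\ne n$, where
\begin{equation}
 \langle f,h\rangle=\frac1{2\pi i}\oint_{|z|=1}\frac{dz}{z}\,\Delta(z)f(z)h(z),
 \qquad
 \Delta(z)=\frac{(z^{\pm2})_\infty}{(tz^{\pm2})_\infty}.
 \label{form}
\end{equation}
On the unit circle $C_n$ is real and $\Delta>0$ except at $z=\pm1$, so
$\langle C_n,C_n\rangle>0$. Hence \emph{the elements of $\Refl_n$ orthogonal
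to $\Refl_{n-1}$ are exactly the multiples of $C_n$}.

Let $\la=\{\la_1\le\la_2\}\in\mathbb Z^2$, $|\la|=\la_1+\la_2$ and
$n=\la_2-\la_1$. The Macdonald polynomial $P_\la$ and the separated polynomial
$f_\la$ of \cite[Section 2]{KS} are the Laurent polynomials defined by
\begin{equation}
 P_\la(sz,sz^{-1})=s^{|\la|}\,\frac{(q)_n}{(t)_n}\,C_n(z),
 \qquad
 f_\la(tu^2)=t^{\la_1}u^{|\la|}\,\frac{(q)_n}{(t)_n}\,C_n(u).
 \label{Pf}
\end{equation}

\section{Operator $T_v$ and its properties}

The Askey--Wilson integral (\cite{AW}, or the Appendix) is
\begin{equation}
 \frac1{2\pi i}\int_\Gamma\frac{dz}{z}\,
 \frac{(z^{\pm2})_\infty}{(az^{\pm1},bz^{\pm1},cz^{\pm1},dz^{\pm1})_\infty}
 =\frac{2\,(abcd)_\infty}{(q,ab,ac,ad,bc,bd,cd)_\infty}.
 \label{AW}
\end{equation}
Here $\Gamma$ is any cycle which winds once around $0$ and around the points
$aq^j,bq^j,cq^j,dq^j$ $(j\ge0)$, and does not wind around their reciprocals.
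The parameters are any complex numbers for which such a cycle exists. If they
all lie inside the unit circle, we take that circle for $\Gamma$.

For nonzero $u,v$ we choose
\begin{equation}
 a=t^{1/2}uv,\qquad b=t^{1/2}/(uv),\qquad c=t^{1/2}u/v,\qquad d=t^{1/2}v/u.
 \label{abcd}
\end{equation}
Then $ab=cd=t$, $ac=tu^2$, $ad=tv^2$, $bd=tu^{-2}$ and $bc=tv^{-2}$. The
integrand of \eqref{AW} divided by the right-hand side is therefore
\begin{equation}
 K(u,v|z)=\frac{(q,t,t)_\infty}{2\,(t^2)_\infty}\;
 \frac{(z^{\pm2},tu^{\pm2},tv^{\pm2})_\infty}
      {(t^{1/2}u^{\pm1}v^{\pm1}z^{\pm1})_\infty},
 \label{K}
\end{equation}
and we set
\begin{equation}
 (T_vf)(u)=\frac1{2\pi i}\int_\Gamma\frac{dz}{z}\,K(u,v|z)\,f(z).
\end{equation}

\begin{prop}\label{P1}
Let $f\in\Refl_n$. Then $(T_vf)(u)$ is a Laurent polynomial in $u$ and $v$,
and so extends to all nonzero $u,v$. Moreover:
\begin{enumerate}
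\item[\rm(i)] $T_vf\in\Refl_n$;
\item[\rm(ii)] $(T_vf)(t^{-1/2})=f(v)$;
\item[\rm(iii)] if $|v|=1$, then $\langle T_vf,h\rangle=\langle f,T_vh\rangle$
for all $h\in\Refl_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Expand in powers of $X$:
\begin{equation}
 a^{-n}(az^{\pm1})_n=\prod_{j=0}^{n-1}\bigl(a^{-1}+aq^{2j}-q^jX(z)\bigr)
 =\sum_{k=0}^n e_{nk}(a)\,X(z)^k .
 \label{expand}
\end{equation}
The coefficient $e_{nk}$ is a Laurent polynomial of degree at most $n-k$ in
$a$, hence in $u$, and $e_{nn}$ is a nonzero constant.

Multiplying the integrand of \eqref{AW} by $(az^{\pm1})_n$ replaces $a$ by
$aq^n$, and the same $\Gamma$ still serves. The integral is thus multiplied by
$(ab,ac,ad)_n/(abcd)_n$. For the moments $m_k=(T_vX^k)(u)$ this says
\begin{equation}
 \sum_{k=0}^n e_{nk}(a)\,m_k=\frac{(t,tu^2,tv^2)_n}{(t^{1/2}uv)^n\,(t^2)_n},
 \qquad n=0,1,2,\dots
 \label{system}
\end{equation}

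(i) The right-hand side of \eqref{system} has degree at most $n$ in $u$. By
induction, $m_n$ is a Laurent polynomial in $u,v$ of degree at most $n$ in
$u$. It is invariant under $u\to1/u$ because $K$ and the conditions on
$\Gamma$ are.

(ii) At $u=t^{-1/2}$ we have $a=v$, and the right-hand side of \eqref{system}
is $\delta_{n0}$. Putting $z=a=v$ in \eqref{expand} gives
$\sum_ke_{nk}(v)X(v)^k=\delta_{n0}$ as well. The system is triangular, so
$m_k=X(v)^k$ at this point.

(iii) For $|u|=|v|=1$ the cycle $\Gamma$ is the unit circle, and
\[
 \Delta(u)\,K(u,v|z)=\frac{(q,t,t,tv^{\pm2})_\infty}{2\,(t^2)_\infty}\;
 \frac{(u^{\pm2},z^{\pm2})_\infty}{(t^{1/2}u^{\pm1}v^{\pm1}z^{\pm1})_\infty}
\]
is continuous on $|u|=|z|=1$ and symmetric in $u$ and $z$. Interchanging the
two integrations gives the claim.
\end{proof}

\begin{rem}
The shift $a\to aq^n$ is the usual way of integrating polynomials against the
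Askey--Wilson weight \cite{AW}. It is also how \cite{KS,KS2} show that their
operators send polynomials to polynomials. Polynomial moments of this weight
are studied from a probabilistic side in \cite{Sz}.
\end{rem}

\section{Separating operator $M_\xi$}

We recall the definition from \cite[Section 4]{KS}. Write $y_1=y_+y_-$ and
$y_2=y_+/y_-$, and let
\begin{equation}
 \M(y_+,y_-|z)=
 \frac{(1-q)\,(q)_\infty^2\,(z^{\pm2})_\infty\,
       \bigl(t\,y_-^{\pm1}(y_+/t)^{\pm1}\bigr)_\infty}
      {2B_q(g,g)\,\bigl(t^{1/2}y_-^{\pm1}z^{\pm1},\,
       t^{1/2}(y_+/t)^{\pm1}z^{\pm1}\bigr)_\infty},
 \label{M}
\end{equation}
where $B_q(g,g)=(1-q)(q,t^2)_\infty/(t,t)_\infty$. For a complex parameter
$\xi\ne0$,
\begin{equation}
 (M_\xi F)(y_1,y_2)=\frac1{2\pi i}\int_\Gamma\frac{dz}{z}\,\M(y_+,y_-|z)\,
 F\bigl(t^{-1/2}\xi y_+z,\ t^{-1/2}\xi y_+z^{-1}\bigr).
 \label{Mxi}
\end{equation}
The cycle is that of \eqref{AW} for the four parameters $t^{1/2}y_-^{\pm1}$
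and $t^{1/2}(y_+/t)^{\pm1}$.

\begin{theo}[Kuznetsov--Sklyanin]
For every $\la=\{\la_1\le\la_2\}\in\mathbb Z^2$,
\begin{equation}
 (M_\xi P_\la)(y_1,y_2)=c_{\la,\xi}\,f_\la(y_1)\,f_\la(y_2),\qquad
 c_{\la,\xi}=t^{\la_2-2\la_1}\,\xi^{|\la|}\,
 \frac{(t)_{\la_2-\la_1}}{(t^2)_{\la_2-\la_1}}.
\end{equation}
\end{theo}

The theorem is a change of variables away from the next statement, which is
the product formula of \cite{RV}.

\begin{prop}\label{P2}
For all $n\ge0$ and all nonzero $u,v$,
\begin{equation}
 (T_vC_n)(u)=\frac{C_n(u)\,C_n(v)}{C_n(t^{-1/2})}.
 \label{product}
\end{equation}
\end{prop}

\begin{proof}
Both sides are Laurent polynomials, so we may assume $|v|=1$. For
$h\in\Refl_{n-1}$, parts (iii) and (i) of Proposition \ref{P1} give
\[
 \langle T_vC_n,h\rangle=\langle C_n,T_vh\rangle=0 .
\]
As $T_vC_n\in\Refl_n$, it follows that $T_vC_n=\mu\,C_n$ for a number
$\mu=\mu(v)$. Evaluating at $t^{-1/2}$ and using (ii), we get
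$C_n(v)=\mu\,C_n(t^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Choose $u,v$ with $y_+=tuv$ and $y_-=u/v$, so that $y_1=tu^2$ and $y_2=tv^2$.
Then the kernel \eqref{M} is the kernel \eqref{K}, and the cycles agree. Put
$n=\la_2-\la_1$. By \eqref{Pf}, \eqref{product} and \eqref{value},
\begin{align*}
 (M_\xi P_\la)(y_1,y_2)
 &=(t^{1/2}\xi uv)^{|\la|}\,\frac{(q)_n}{(t)_n}\,(T_vC_n)(u)\\
 &=t^{\la_2}(\xi uv)^{|\la|}\,\frac{(q)_n^2}{(t,t^2)_n}\,C_n(u)\,C_n(v)\\
 &=t^{\la_2-2\la_1}\,\xi^{|\la|}\,\frac{(t)_n}{(t^2)_n}\,f_\la(y_1)\,f_\la(y_2).
 \qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}

The proof never applies a difference operator to the kernel, and it involves
no transformation of basic hypergeometric series. The two factors in
\eqref{intro} arise in different ways: $f_\la(y_1)$ comes from an
eigenfunction of $T_v$, and $f_\la(y_2)$ from its eigenvalue.

The logical order of \cite{KS} can now be reversed. Since the $P_\la$ form a
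basis of the symmetric Laurent polynomials, the quantum characteristic
equation for $M_\xi$ need only be checked on them. By Theorem 1 it then
becomes the known $q$-difference equation for $f_\la$.

\appendix
\section*{Appendix A. The two classical facts}
\setcounter{section}{1}\setcounter{equation}{0}

Nothing in this Appendix is new. It is included to show how little is needed
for the two facts quoted above. The first proof follows the functional
equation method of \cite{As,KM}, and the second is the self-adjointness
argument of \cite[Chapter VI]{Mac}.

Let $[F]$ be the mean of $F$ over $|z|=1$. If $F$ is holomorphic on
$1\le|z|\le\rho$, its Laurent expansion shows that
\begin{equation}
 [F(z)]=[F(\rho/z)].
 \label{flip}
\end{equation}

\paragraph{The Askey--Wilson integral.}
By analytic continuation it suffices to treat $|a|,|b|,|c|,|d|<1$. Let $w(z)$
be the integrand in \eqref{AW}, let $I(a,b,c,d)=[w]$, and put
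\[
 E(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{z(1-z^2)} .
\]
The function
\[
 w(z)E(z)=\frac{(qz^2,z^{-2})_\infty}{z\prod_{p=a,b,c,d}(qpz,p/z)_\infty}
\]
is holomorphic on $1\le|z|\le q^{-1}$ and changes sign under $z\to1/(qz)$.
Hence $[wE]=0$ by \eqref{flip}, and $[w(z)E(1/z)]=0$ because $w(z)=w(1/z)$.
The sum $E(z)+E(1/z)$ equals $(1-abcd)X(z)$ plus a constant. Finding the
constant at $z=a$, we obtain
\[
 a\bigl(E(z)+E(1/z)\bigr)=(1-ab)(1-ac)(1-ad)-(1-abcd)(1-az)(1-a/z).
\]
Therefore
\[
 (1-abcd)\,I(aq,b,c,d)=(1-ab)(1-ac)(1-ad)\,I(a,b,c,d).
\]
The right-hand side of \eqref{AW} obeys the same relation. By symmetry, the
ratio of the two sides is unchanged when any parameter is multiplied by $q$,
so it equals its value at $a=b=c=d=0$. That value is $1$, since Jacobi's
triple product gives
\[
 (q)_\infty\,[(z^{\pm2})_\infty]
 =\Bigl[(1-z^{-2})\sum_{j\in\mathbb Z}(-1)^jq^{j(j-1)/2}z^{2j}\Bigr]=2 .
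\]

\paragraph{Orthogonality.}
Put $A(z)=(1-tz^2)/(1-z^2)$ and
\[
 (Hf)(z)=A(z)f(q^{1/2}z)+A(1/z)f(q^{1/2}/z).
\]
For $f,h\in\Refl_n$ we have
$\langle Hf,h\rangle=2\,[\Delta(z)A(z)f(q^{1/2}z)h(z)]$. The function
$\Delta A=(qz^2,z^{-2})_\infty/(qtz^2,tz^{-2})_\infty$ is holomorphic on
$1\le|z|\le q^{-1/2}$. The substitution $z\to q^{-1/2}/z$ preserves it and
exchanges the roles of $f$ and $h$. So $H$ is symmetric, by \eqref{flip}.

Next,
\[
 A(z)\,\frac{1-ts/z}{1-s/z}+A(1/z)\,\frac{1-tsz}{1-sz}
 =\frac{(1-tsz)(1-ts/z)}{(1-sz)(1-s/z)}+t ,
\]
because both sides are bounded as $s\to\infty$, have the same residues at
$s=z^{\pm1}$, and equal $1+t$ at $s=0$. Multiplied by $G(qs,z)$ from
\eqref{gen}, this identity reads $HG(q^{1/2}s,z)=G(s,z)+t\,G(qs,z)$. Thus
\[
 HC_n=(q^{-n/2}+tq^{n/2})\,C_n .
\]
These eigenvalues increase strictly with $n$, so $\langle C_m,C_n\rangle=0$
for $m\ne n$.

\end{document}
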